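\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\nb}[1]{[#1]_{BV}}

\title{The Brownian lent particle formula holds almost surely for functionals of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouleau and Denis showed that the Malliavin derivative of $F\in\D^{1,2}$ is obtained, as a limit in $L^2$, by lending a small jump to the Brownian path. We prove that the limit holds almost surely, for every $F\in\D^{1,1}$ and even for every $F$ of bounded variation, and that the difference quotients satisfy a weak type $(1,1)$ maximal inequality. The proof rests on a dimension-free estimate for the gradient of the Ornstein-Uhlenbeck semigroup. This estimate also gives the Lusin-Lipschitz approximation of $\D^{1,1}$ and $BV$ functionals on the Wiener space.
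\end{abstract}

\section{Introduction}

On the Poisson space, a gradient can be computed by adding a point to the configuration and differentiating with respect to that point. This is the lent particle method \cite{BD09}. Bouleau and Denis \cite{BD} carried it over to Brownian motion, where the added point is a jump. Since a Wiener functional $F$ is not defined on discontinuous paths, they keep its chaos kernels and integrate them against
$$R_s(\theta)=B_s\cos\theta+1_{\{s\ge U\}}\sin\theta ,$$
where $U$ is uniform on $[0,1]$ and independent of $B$. Call the result $F^\theta$. Their lent particle formula \cite[Propositions 14 and 17]{BD} states that, for $F\in\D^{1,2}$,
\begin{equation}\label{lent}
\lim_{\theta\to0}\frac{F^\theta-F}{\theta}=D_UF
\end{equation}
in probability and in $L^2$.

Our main result, Theorem \ref{main}, is that \emph{\eqref{lent} holds almost surely for every $F\in\D^{1,1}$}. It holds more generally for every $F$ of bounded variation, with $DF$ replaced by the density of the absolutely continuous part of the derivative, and
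\begin{equation}\label{weakintro}
\P\Big(\sup_{0<|\theta|\le1}\Big|\frac{F^\theta-F}{\theta}\Big|>\lambda\Big)\le\frac{C}{\lambda}\,\nb F ,
\end{equation}
where $\nb F$ is the total variation. The order $1/\lambda$ is optimal, and $BV$ is exactly the class on which the quotients stay bounded in $L^1(\Omega;L^2[0,1])$. We also characterize convergence in $L^p$ for all $1\le p<\infty$, and we give an almost sure version of the formula of \cite{BD} for normal martingales.

The difficulty lies at $p=1$. The functional $F^\theta$ involves $T_tDF$, where $T_t$ is the Ornstein-Uhlenbeck semigroup. The convergence $T_tG\to G$ holds almost surely for $G\in L^p$, $p>1$ \cite{Stein}, and for $G\in L\log L$ \cite{Rota}. For $G\in L^1$ it is an open problem \cite{Bog}. Wang, Yu, Zhang, Zhang and Zhao \cite{W+} recently showed that the corresponding weak type inequality is equivalent to the Stein-Str\"omberg conjecture. Improving on \cite{SS}, they also obtained a dimension-free bound for the heat maximal operator on $L\log\log\log L$. We do not settle that conjecture. We show that \emph{when $G$ is a gradient} no logarithm is needed. The reason is that the time derivative of $DT_tF$ is the gradient of another solution of the heat equation, so that energy estimates apply to it.

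The same estimate answers a question on Lipschitz approximation. Ambrosio, Bru\`e and Trevisan \cite{ABT} proved that a functional in $\D^{1,p}$, $p>1$, is Lipschitz along the Cameron-Martin space outside a set of small measure. Shaposhnikov \cite{Sha} reached $|DF|\in L\log L$ and recorded the cases $\D^{1,1}$ and $BV$ as open. Both are treated in Proposition \ref{lusin}.

Let us finally mention the dimension-free weak type bounds for Riesz transforms \cite{OSS,GM}. They start from the integrability of $\sqrt{-L}\,F$, where $L$ is the generator, and this does not follow from the integrability of $DF$.

\section{The chaotic extension to a path with one jump.}

Let $(\Omega,\P)$ be the Wiener space on $[0,1]$ and $H=L^2([0,1])$, with norm $|\cdot|$. The pair $(B,U)$ lives on $\Omega\times[0,1]$ under $\P'=\P\otimes du$; this is the measure meant in \eqref{weakintro}. A functional is \emph{smooth} if it is a $C_b^\infty$ function of finitely many Wiener integrals of orthonormal step functions. A smooth field is a finite sum of smooth functionals multiplied by step functions. The space $\D^{1,p}$ is the closure of the smooth functionals for the norm $\|F\|_p+\|DF\|_p$. We write $\delta$ for the divergence and $L=-\delta D$. With $\sigma_t=(1-e^{-2t})^{1/2}$,
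$$T_tF(\omega)=\int F(e^{-t}\omega+\sigma_t\omega')\,\P(d\omega'),\qquad DT_t=e^{-t}T_tD,\qquad T_t\delta=e^{-t}\delta T_t .$$
The letter $C$ denotes absolute constants.

\subsection{An explicit formula}

Throughout, $t$ and $\theta$ are related by $e^{-t}=\cos\theta$. For $0<|\theta|\le1$ we have $0<t\le\theta^2$.

\begin{Pro}
For $F\in L^2$ and $0<|\theta|\le 1$, the chaotic extension of $F$ to $R(\theta)$ is
\begin{equation}\label{explicit}
F^\theta=T_tF+\tan\theta\;D_UT_tF .
\end{equation}
\end{Pro}
\begin{proof}
In an integral over $s_1<\dots<s_n$, at most one variable sits at the atom $U$. Hence $I_n(f_n)$, with $f_n$ symmetric, extends to
$$\cos^n\theta\,I_n(f_n)+n\sin\theta\cos^{n-1}\theta\,I_{n-1}(f_n(\cdot,U)).$$
This is \eqref{explicit} for $I_n(f_n)$. The sum over $n$ converges in $L^2(\P')$ because $n\cos^{2n}\theta$ is bounded.
\end{proof}

The right side of \eqref{explicit} is continuous from $\D^{1,1}$ to $L^1(\Omega;H)$, so it is the only continuous extension of the definition of \cite{BD} to $\D^{1,1}$. We take it as the definition of $F^\theta$ whenever $F\in L^1$ and $T_tF\in\D^{1,1}$ for all $t>0$. We put
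\begin{equation}\label{quot}
Q_\theta F(u)=\frac{T_tF-F}{\theta}+\frac{\tan\theta}{\theta}\,D_uT_tF ,
\end{equation}
and regard it either as an $H$-valued variable on $\Omega$ or as a real variable on $\Omega\times[0,1]$.

\subsection{Functionals of bounded variation}

We use the following results of \cite{FH,AMMP}. A functional $F\in L\log^{1/2}L$ belongs to $BV$ if there is a finite $H$-valued measure $\nu$ with $\E[F\,\delta\Phi]=\int\langle\Phi,d\nu\rangle$ for all smooth fields $\Phi$. A functional $F\in L^1$ belongs to $BV$ if and only if $T_tF\in\D^{1,1}$ for all $t>0$ and
$$\nb F:=\lim_{t\downarrow0}\E|DT_tF|<\infty ,$$
and then $\nb F=|\nu|(\Omega)$. Write the Lebesgue decomposition as $\nu=D^aF\cdot\P+\nu^s$. If $F\in\D^{1,1}$, then $F\in BV$, $D^aF=DF$ and $\nb F=\E|DF|$.

For $F\in BV$ put $V_t=e^tDT_tF$. Then $V_{t+s}=T_sV_t$ and $\E|V_t|\le\nb F$. For $k\ge1$ let
$$\tau_k=2^{-k},\qquad I_k=[\tau_k,2\tau_k],\qquad \bar p_k=\frac1{\tau_k}\int_{I_k}p_t\,dt .$$
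The Hopf-Dunford-Schwartz inequality \cite[VIII.7]{DS} says that, for $G\ge0$, the function $\M G=\sup_{t>0}\frac1t\int_0^tT_sG\,ds$ satisfies $\P(\M G>\lambda)\le\E G/\lambda$. Suppose that $p_t\ge0$, $p_{t+s}\le T_sp_t$ and $\E p_t\le\alpha$ for all $t>0$. Then $\sup_k\bar p_k\le2\liminf_{j}\M p_{\tau_j}$, so that
\begin{equation}\label{hopf}
\P(\sup\nolimits_k\bar p_k>\lambda)\le2\alpha/\lambda .
\end{equation}
The same holds under $\P'$, with $T_t$ acting on the first variable.

\begin{Le}\label{mean}
Let $F\in BV$ and $v=D^aF$. As $k\to\infty$,
$$\frac1{\tau_k}\int_{I_k}|V_t-v|\wedge1\,dt\to0\quad\P\text{-a.s.},\qquad
\frac1{\tau_k}\int_{I_k}|V_t(u)-v(u)|\wedge1\,dt\to0\quad\P'\text{-a.s.}$$
\end{Le}
\begin{proof}
a) We first show that $V_t\to v$ in probability. By duality, $\E\langle\Phi,V_t\rangle=\int\langle T_t\Phi,d\nu\rangle$ for smooth $\Phi$, hence for bounded Borel $\Phi$. Therefore $\E[|V_t-T_tv|;A]\le\int T_t1_A\,d|\nu^s|$ for every Borel set $A$. Choose a compact $\P$-null set $K$ with $|\nu^s|(K^c)<\varepsilon$, and an open set $O\supset K$ with $\P(O)<\varepsilon$. Since $T_t1_{O^c}\to0$ on $K$, we get $\limsup_{t\to0}\E[|V_t-T_tv|;O^c]\le\varepsilon$. As $T_tv\to v$ in $L^1$, the claim follows.

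b) The following argument applies under both $\P$ and $\P'$. Choose a smooth field $v'$ with $\E|v-v'|<\varepsilon$, and put
$$\psi_t=|V_t-T_tv'|\wedge1,\qquad m_t=(|V_t-T_tv'|-1)_+ ,\qquad \psi_0=|v-v'|\wedge 1.$$
By a), $\psi_t\to\psi_0$ in $L^1$. For $0<s<t$, Jensen's inequality gives
$$\psi_t\le T_{t-s}\psi_s+G(s,t),\qquad G(s,t):=T_{t-s}m_s-m_t\ge0 .$$
Here $\E G(s,t)=\E m_s-\E m_t$, and $\E m_t$ is bounded. So the variables $G_l=G(\tau_{l+1},\tau_l)$ have summable means. Iterating, for $t\in I_k$,
$$\psi_t\le T_t\psi_0+\sum_{l\ge k}T_{t-\tau_l}G_l+G(\tau_k,t).$$
The averages of the last term over $I_k$ have summable means, so they tend to $0$ a.s. Consequently, for every $k_0$,
$$\limsup_k\bar\psi_k\le2\M\Big(\psi_0+\sum_{l\ge k_0}G_l\Big).$$
Finally $|V_t-v|\wedge1\le\psi_t+\psi_0+|T_tv'-v'|$, and the last term tends to $0$ everywhere. Apply the Hopf inequality, then let $k_0\to\infty$ and $\varepsilon\to0$.
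\end{proof}

\section{A weak type inequality for the derivatives of the semigroup.}

Lemma \ref{mean} controls $V_t$ at most times of each interval $I_k$. To reach all times, we estimate the variation on $I_k$. Put
$$g_k=\int_{I_k}\Big(\tau_k^{-1/2}|\partial_tT_tF|+|\partial_tDT_tF|\Big)dt,\qquad \G(F)=\Big(\sum_{k\ge1}g_k^2\Big)^{1/2}.$$

\begin{Th}\label{square}
If $F\in BV$, the process $t\mapsto(T_tF,DT_tF)\in\R\times H$ has a version whose paths are locally absolutely continuous on $(0,1]$, and
$$\P(\G(F)>\lambda)\le C\,\nb F/\lambda\qquad(\lambda>0).$$
\end{Th}

Until the last step of the proof we work on $\R^n$ with the standard Gaussian measure, and we write $\nabla$ for $D$. We use the classical estimates
\begin{equation}\label{L2}
\|\delta W\|_2^2\le\|W\|_2^2+\|\nabla W\|_2^2,\quad
\int_0^\infty\|\nabla T_rw\|_2^2\,dr\le\tfrac12\|w\|_2^2,\quad
\|T_rw-w\|_2^2\le r\|\nabla w\|_2^2 ,
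\end{equation}
where matrices carry the Hilbert-Schmidt norm.

\subsection{Two lemmas}

The first lemma combines two standard devices of parabolic theory: truncated energy estimates for integrable data \cite{BG}, and estimates of translations in time \cite{AL}. For $a>0$ let $\phi_a(r)=\int_0^r(1-u/a)_+du$. This function is concave and nondecreasing on $[0,\infty)$, it equals $a/2$ on $[a,\infty)$, and
\begin{equation}\label{phi}
\phi_a(r)\le r,\qquad \phi_a(r+h)\le\phi_a(r)+h\,1_{\{r<a\}}\qquad(r,h\ge0).
\end{equation}

\begin{Le}\label{energy}
Let $\tau>0$ and $p_t=T_{t-\tau}p_\tau$ for $t\ge\tau$, with $0\le p_\tau\in L^2$. Put $w_t=\phi_a(p_t)$ and $E(t)=\E w_t$. Then
\begin{equation}\label{en1}
E'(t)=a^{-1}\,\E[|\nabla p_t|^2;\,p_t<a].
\end{equation}
If $\bar w$ is the time average of $w$ over $I=[\tau,2\tau]$, then
\begin{equation}\label{en2}
\E\Big[\Big(\frac1\tau\int_I|w_t-\bar w|^4dt\Big)^{1/2}\Big]\le Ca\,\big(E(2\tau)-E(\tau)\big).
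\end{equation}
\end{Le}
\begin{proof}
Integrating by parts in $E'(t)=\E[\phi_a'(p_t)Lp_t]$ gives \eqref{en1}. In particular $\|\nabla w_t\|_2^2\le aE'(t)$.

By concavity, $0\le w_{t+r}-T_rw_t\le a/2$, and this difference has mean $E(t+r)-E(t)$. With \eqref{L2} we obtain
$$\|w_{t+r}-w_t\|_2^2\le a\big(E(t+r)-E(t)\big)+2raE'(t).$$
Hence, for $0<r<\tau$,
$$\int_\tau^{2\tau-r}\|w_{t+r}-w_t\|_2^2\,dt\le3ra\big(E(2\tau)-E(\tau)\big).$$
The Sobolev embedding $H^{1/4}(I)\subset L^4(I)$, see \cite{DPV}, reads after scaling
$$\Big(\frac1\tau\int_I|w_t-\bar w|^4dt\Big)^{1/2}\le\frac{C}{\sqrt\tau}\iint_{I\times I}\frac{|w_t-w_{t'}|^2}{|t-t'|^{3/2}}\,dt\,dt'.$$
Taking expectations gives \eqref{en2}.
\end{proof}

\begin{Le}\label{div}
Let $W$ be a bounded Lipschitz vector field, $\psi\ge0$ a bounded Lipschitz function and $r>0$. Then
$$\E\big[\psi\,|\delta T_rW|\big]\le\E\big[(2\psi/\sigma_r+|\nabla\psi|)\,T_r|W|\big].$$
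\end{Le}
\begin{proof}
Let $X,Y$ be independent standard Gaussian vectors and $Z=e^{-r}X+\sigma_rY$. For a test function $\varphi$,
$$\E[\varphi\,\delta T_rW]=\E\langle T_r\nabla\varphi,W\rangle=\sigma_r^{-1}\E[\varphi(Z)\langle W(X),Y\rangle].$$
Thus $\delta T_rW(Z)=\sigma_r^{-1}\E[\langle W(X),Y\rangle\,|\,Z]$.

Let $\kappa(z)$ be the projection of $z\in\R$ on $[-1,1]$, so that $|z|\le1+z\kappa(z)$. For a unit vector $e$, integration by parts in the direction $e$ gives
$$\E\big[\psi(Z)\,|\langle e,Y\rangle|\;\big|\;X\big]\le\E\big[2\psi(Z)+\sigma_r|\nabla\psi|(Z)\;\big|\;X\big].$$
Take $e=W(X)/|W(X)|$, multiply by $|W(X)|/\sigma_r$, and use $\E[|W(X)|\mid Z]=T_r|W|(Z)$.
\end{proof}

\subsection{The estimate at a fixed level}

Let $F\in C_b^\infty(\R^n)$ and
$$\alpha=\E|\nabla F|,\qquad V_t=T_t\nabla F,\qquad f_t=T_t|\nabla F|,\qquad q_t=\partial_tT_tF=-e^{-t}\delta V_t .$$
Then $|V_t|\le f_t$ and $\partial_t\nabla T_tF=\nabla q_t$. The next proposition bounds $q$ and $\nabla q$ in $L^2$ outside a set which, for most $x$, occupies a small fraction of every $I_k$.

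\begin{Pro}\label{level}
For every $a>0$ there are measurable sets $S_k\subset I_k\times\R^n$ such that
\begin{equation}\label{good}
\sum_k\E\int_{I_k}1_{S_k}\big(q_t^2+\tau_k|\nabla q_t|^2\big)\,dt\le Ca\alpha ,
\end{equation}
and such that $\rho_k(x)=\tau_k^{-1}|\{t\in I_k:(t,x)\notin S_k\}|$ satisfies
\begin{equation}\label{sparse}
\P(\sup\nolimits_k\rho_k>\varepsilon)\le\frac{C\alpha}{a\sqrt\varepsilon}\qquad(0<\varepsilon\le1).
\end{equation}
\end{Pro}
\begin{proof}
a) \emph{Sharing the mass among the intervals.} Let $\pi$ be the projection on the closed ball of radius $2a$ in $\R^n$, and let $W_t=\pi(V_t)$. Then $\|W_t\|_2^2\le2a\alpha$. We have $\pi=\nabla\Psi$ for a convex function $\Psi$ with $0\le\Psi(v)\le2a|v|$, and $\langle\pi v-\pi v',v-v'\rangle\ge|\pi v-\pi v'|^2$. Therefore
$$\frac d{dt}\E\Psi(V_t)=-\sum_i\E\langle\partial_iW_t,\partial_iV_t\rangle\le-\|\nabla W_t\|_2^2,$$
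and $\int_0^\infty\|\nabla W_t\|_2^2\,dt\le2a\alpha$. Define
$$A(t)=\E\phi_a(f_t)+\E\phi_{2a}(f_t)+\E[f_t\wedge2a]+\frac1a\int_0^t\big(\|W_r\|_2^2+\|\nabla W_r\|_2^2\big)dr .$$
Each of the four terms is nonnegative and nondecreasing, and $A(2)\le9\alpha$. So the numbers $\alpha_k=A(4\tau_k)-A(\tau_k/4)$ satisfy
\begin{equation}\label{sum}
\sum_k\alpha_k\le36\alpha .
\end{equation}
From now on fix $k$ and write $\tau=\tau_k$, $I=I_k$.

b) \emph{Splitting $q$.} Choose $s\in[\tau/4,\tau/2]$ with $\|W_s\|_2^2+\|\nabla W_s\|_2^2\le4a\alpha_k/\tau$. For $t\ge s$ we have $q_t=T_{t-s}q_s=q'_t+q''_t$, where
$$q'_t=-e^{-s}T_{t-s}\delta W_s,\qquad q''_t=-e^{-s}T_{t-s}\delta(V_s-W_s)=-e^{-t}\delta T_{t-s}(V_s-W_s).$$
By \eqref{L2},
\begin{equation}\label{qprime}
\int_I\big(\|q'_t\|_2^2+\tau\|\nabla q'_t\|_2^2\big)dt\le\tfrac32\tau\|\delta W_s\|_2^2\le6a\alpha_k .
\end{equation}
For $t\ge\tau$ we let the positive and negative parts of $q''_\tau$ evolve separately:
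$$h^\pm_t=\sqrt\tau\,T_{t-\tau}\big[(q''_\tau)^\pm\big],\qquad h_t=h^+_t+h^-_t,\qquad \sqrt\tau\,q''_t=h_t^+-h_t^- .$$

c) \emph{Little of $h$ lies where $f$ is small.} Let $t\in[\tau,4\tau]$, and put
$$\psi=1\wedge(2-f_t/a)_+,\qquad m_t=T_{t-s}\big[(f_s-2a)_+\big].$$
Apply Lemma \ref{div} to the field $V_s-W_s$ and the function $T_{t-\tau}\psi$, with $r=\tau-s$. We have $\sigma_r^2\ge\tau/2$, $|V_s-W_s|\le(f_s-2a)_+$ and $|\nabla T_{t-\tau}\psi|\le T_{t-\tau}|\nabla\psi|$. Hence
$$\E[h_t;f_t<a]\le\sqrt\tau\,\E\big[T_{t-\tau}\psi\cdot|q''_\tau|\big]\le\E\big[(3\psi+\sqrt\tau|\nabla\psi|)\,m_t\big].$$
Since $(f_t-2a)_+\le m_t\le f_t$,
$$\E[m_t;f_t<2a]\le\E[m_t-(f_t-2a)_+]=\E[f_t\wedge2a]-\E[f_s\wedge2a]\le\alpha_k .$$
Both $\psi$ and $\nabla\psi$ vanish a.e.\ outside $\{f_t<2a\}$. On this set,
$$\sqrt\tau|\nabla\psi|\,m_t\le\frac{\tau|\nabla f_t|^2+m_t^2}{2a}\le\frac{\tau|\nabla f_t|^2}{2a}+m_t .$$
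By \eqref{en1} at level $2a$, it follows that $\E[h_t;f_t<a]\le4\alpha_k+\tau\frac d{dt}\E\phi_{2a}(f_t)$. Thus
\begin{equation}\label{hsmall}
\frac1\tau\int_\tau^{4\tau}\E[h_t;f_t<a]\,dt\le13\alpha_k .
\end{equation}

d) \emph{Proof of \eqref{good}.} The functions $p^\pm_t=f_t+h^\pm_t$ are positive solutions of the heat equation for $t\ge\tau$. Let $E^\pm(t)=\E\phi_a(p_t^\pm)$. By \eqref{hsmall} there is $t^*\in[2\tau,4\tau]$ with $\E[h_{t^*};f_{t^*}<a]\le7\alpha_k$. Using the monotonicity of $E^\pm$ and \eqref{phi},
\begin{equation}\label{flux}
E^\pm(2\tau)-E^\pm(\tau)\le\E\phi_a(f_{t^*})+7\alpha_k-\E\phi_a(f_\tau)\le8\alpha_k .
\end{equation}
Define
$$S_k=\{(t,x)\in I\times\R^n:\ p_t^+(x)<a,\ p_t^-(x)<a\}.$$
On $S_k$ we have $f_t<a$ and $\tau(q''_t)^2\le ah_t$. Moreover $\sqrt\tau\,\nabla q''_t=\nabla p_t^+-\nabla p_t^-$. So \eqref{hsmall}, \eqref{en1} and \eqref{flux} give
$$\E\int_I1_{S_k}\big((q''_t)^2+\tau|\nabla q''_t|^2\big)dt\le Ca\alpha_k .$$
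Together with \eqref{qprime} and \eqref{sum}, this proves \eqref{good}.

e) \emph{Proof of \eqref{sparse}.} Let $N$ be the set where, for some $k$,
$$\bar f_k>a/8\qquad\text{or}\qquad\frac1{\tau_k}\int_{I_k}h_t1_{\{f_t<a\}}\,dt>a/8 ,$$
with $h$ the function attached to $I_k$. By \eqref{hopf}, \eqref{hsmall} and \eqref{sum}, $\P(N)\le C\alpha/a$.

Put $w^\pm=\phi_a(p^\pm)$. Outside $N$, \eqref{phi} gives $\bar w^\pm\le a/4$, whereas $w_t^\pm=a/2$ when $p_t^\pm\ge a$. Hence, outside $N$,
$$\sqrt{\rho_k}\le\frac{16}{a^2}\sum_\pm\Big(\frac1\tau\int_I|w^\pm_t-\bar w^\pm|^4dt\Big)^{1/2}.$$
By \eqref{en2} and \eqref{flux}, the right side has mean at most $C\alpha_k/a$. Markov's inequality and \eqref{sum} yield \eqref{sparse}.
\end{proof}

\subsection{Proof of Theorem \ref{square}}

a) Let $F$ be smooth and $\lambda>0$. For $j\ge0$ apply Proposition \ref{level} with $a=2^j\lambda$, and call the resulting objects $S_{k,j}$ and $\rho_{k,j}$. Put $\varepsilon_j=2^{-3j/2}$ for $j\ge-1$, and
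$$N=\bigcup_{j\ge0}\{\sup\nolimits_k\rho_{k,j}>\varepsilon_j\}.$$
By \eqref{sparse}, $\P(N)\le C\sum_j2^{-j/4}\alpha/\lambda\le C\alpha/\lambda$.

Let $x\notin N$. For almost every $t\in I_k$ there is a smallest $j$ with $(t,x)\in S_{k,j}$. The times at which this smallest index equals $j$ have measure at most $\varepsilon_{j-1}\tau_k$. By the Cauchy-Schwarz inequality,
$$g_k\le\sum_{j\ge0}\Big(2\varepsilon_{j-1}\int_{I_k}1_{S_{k,j}}\big(q_t^2+\tau_k|\nabla q_t|^2\big)dt\Big)^{1/2}.$$
Minkowski's inequality in $L^2(\ell^2)$ and \eqref{good} now give
$$\|\G(F)1_{N^c}\|_2\le C\sum_{j\ge0}\big(2^{-3j/2}\,2^j\lambda\alpha\big)^{1/2}\le C\sqrt{\lambda\alpha}.$$
By Chebyshev's inequality, $\P(\G(F)>\lambda)\le C\alpha/\lambda$.

b) Let $F\in\D^{1,1}$, and take smooth $F_n\to F$ in $\D^{1,1}$. By a) and after passing to a subsequence, almost surely $\sum_n\G(F_{n+1}-F_n)<\infty$ and $(T_1F_n,DT_1F_n)$ converges. The paths $t\mapsto(T_tF_n,DT_tF_n)$ then converge in $W^{1,1}([\varepsilon,1];\R\times H)$ for every $\varepsilon>0$. Their limit is the required version, $\G(F_n)\to\G(F)$ a.s., and the inequality passes to the limit.

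c) Let $F\in BV$. Apply b) to $T_\varepsilon F$ for $\varepsilon=2^{-j}$, $j\ge1$. The versions obtained on $(\varepsilon,1+\varepsilon]$ agree on overlaps and define a version on $(0,3/2]$. By Fatou's lemma, $\G(F)\le\liminf_\varepsilon\G(T_\varepsilon F)$. Since $\E|DT_\varepsilon F|\le\nb F$, the theorem follows. \hfill$\Box$

\section{Derivative with respect to the size of the jump.}

\subsection{Almost sure convergence}

In \eqref{quot} we use the version given by Theorem \ref{square}. For evaluation at $u$ we write $D_uT_tF=D_uT_1F-\int_t^1(\partial_sDT_sF)(u)\,ds$, which is $\P'$-a.s.\ continuous in $t$.

\begin{Th}\label{main}
Let $F\in BV$. Then
$$\lim_{\theta\to0}\frac{F^\theta-F}{\theta}=D^a_UF\qquad\P'\text{-almost surely},$$
and $Q_\theta F\to D^aF$ in $H$, $\P$-almost surely. If $F\in\D^{1,1}$, the limit is the Malliavin derivative. Moreover, for every $\lambda>0$,
$$\P'\Big(\sup_{0<|\theta|\le1}|Q_\theta F(u)|>\lambda\Big)+\P\Big(\sup_{0<|\theta|\le1}|Q_\theta F|>\lambda\Big)\le\frac{C}{\lambda}\,\nb F .$$
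\end{Th}
\begin{proof}
By Theorem \ref{square}, $\G(F)<\infty$ and so $g_k\to0$, almost surely. The variation of $T_tF$ on $I_l$ is at most $\sqrt{\tau_l}\,g_l$. Hence $T_tF$ has a limit as $t\to0$, and this limit is $F$ because $T_tF\to F$ in $L^1$. Summing over $l\ge k$,
\begin{equation}\label{holder}
|T_tF-F|\le4\sqrt{\tau_k}\,\sup_{l\ge k}g_l\qquad(t\in I_k).
\end{equation}
As $\tau_k\le t\le\theta^2$, the first term of \eqref{quot} tends to $0$ and is bounded by $4\G(F)$.

For the second term, the variation of $DT_tF=e^{-t}V_t$ on $I_k$ is at most $g_k$. By Lemma \ref{mean}, for almost every $\omega$ there are times $t_k\in I_k$ with $V_{t_k}\to D^aF$. Therefore $DT_tF\to D^aF$ in $H$. Furthermore
$$\sup_{0<t\le1}|DT_tF|\le\sup_k\frac1{\tau_k}\int_{I_k}|V_t|\,dt+\G(F),$$
and \eqref{hopf} gives the maximal inequality under $\P$.

Now let $g_k'(u)=\int_{I_k}|\partial_tD_uT_tF|\,dt$ and $\G'=(\sum_kg_k'^2)^{1/2}$. Minkowski's inequality gives $\int_0^1\G'(u)^2du\le\G(F)^2$. Thus $g'_k\to0$ $\P'$-a.s., and
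$$\P'(\G'>\lambda)\le\E\big[1\wedge\G(F)^2/\lambda^2\big]\le C\,\nb F/\lambda .$$
The preceding paragraph can then be repeated under $\P'$, with $g_k'$ in place of $g_k$.
\end{proof}

\noindent{\bf Remark 1.} The maximal inequality is optimal. Let $F=1_{\{B_1>0\}}$, and let $\Phi$ be the standard normal distribution function. For $\theta>0$,
$$F^\theta=\Phi(B_1\cot\theta)+\Phi'(B_1\cot\theta).$$
On $\{-1<B_1<0\}$, the choice $\tan\theta=|B_1|$ gives $Q_\theta F\ge c/|B_1|$ with $c>0$. So the tail of the supremum is of exact order $1/\lambda$. In this example the quotients tend to $D^aF=0$ almost surely, but not in $L^1$.

\subsection{Convergence in norm}

\begin{Pro}\label{norm}
Let $F\in L^1$ be such that $T_tF\in\D^{1,1}$ for all $t>0$, and let $0<|\theta|\le1$.

a) The family $Q_\theta F$ is bounded in $L^1(\Omega;H)$ if and only if $F\in BV$.

b) If $F\in L^p$ with $1\le p<\infty$, then $Q_\theta F$ converges in $L^p(\Omega;H)$ as $\theta\to0$ if and only if $F\in\D^{1,p}$. The limit is then $DF$.
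\end{Pro}
\begin{proof}
We have $Q_\theta F+Q_{-\theta}F=2\theta^{-1}\tan\theta\,DT_tF$. Necessity in a) follows at once. Necessity in b) follows because $D$ is closed and $T_tF\in\D^{1,p}$, which is classical for $p>1$.

For sufficiency we use the rotation argument of Maurey and Pisier \cite{Pis}. If $F$ is smooth and $\hat B$ is an independent copy of $B$, then $\frac d{d\varphi}F(B\cos\varphi+\hat B\sin\varphi)$ has the law of $|DF|\,\xi$, where $\xi$ is an independent standard normal variable. Hence, on $\D^{1,p}$,
\begin{equation}\label{pisier}
\|T_tF-F\|_p\le\|\xi\|_p\,|\theta|\,\|DF\|_p\qquad(|\theta|\le\pi/2).
\end{equation}
Applying this to $T_\varepsilon F$ gives $\|T_tF-F\|_1\le|\theta|\,\nb F$ on $BV$, which proves a). For smooth $F$ the left side of \eqref{pisier} is $O(\theta^2)$. By density it is $o(\theta)$ for every $F\in\D^{1,p}$. Since $DT_tF\to DF$ in $L^p$, b) follows.
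\end{proof}

\subsection{Normal martingales}

Let $M$ be a normal martingale independent of $B$. For $F\in L^2$, let $F^\theta_M$ be the chaotic extension of $F$ to $B\cos\theta+M\sin\theta$. By \cite[Propositions 5--7]{BD}, $\theta\mapsto F_M^\theta$ is differentiable in $L^2$ exactly when $F\in\D^{1,2}$, and its derivative at $0$ is $F^\sharp=\int D_sF\,dM_s$. This limit is also almost sure. The proof follows the dyadic method of Gaposhkin \cite{Gap} for second order stationary processes.

\begin{Pro}
If $F\in\D^{1,2}$, then $\theta\mapsto F^\theta_M$ has a continuous version on $[-1,1]$, and $(F^\theta_M-F)/\theta\to F^\sharp$ almost surely as $\theta\to0$.
\end{Pro}
\begin{proof}
We drop the index $M$. Let $F_n$ be the component of $F$ in the $n$-th chaos. Then $F_n^\theta$ is a trigonometric polynomial in $\theta$, and $\E[F_n^{\theta+\varphi}F_m^\theta]=1_{\{n=m\}}\|F_n\|_2^2\cos^n\varphi$, see \cite{BD}. For $l\ge0$ put
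$$\Delta_l=\sum_{4^{l-1}<n\le4^l}F_n,\qquad b_l=2^l\|\Delta_l\|_2 .$$
Then $\sum b_l^2<\infty$, and the covariance formula gives $\|\partial_\theta^i\Delta_l^\theta\|_2\le2\cdot2^{(i-1)l}b_l$ for $i=0,1,2$.

Let $J=[-2^{-j},2^{-j}]$. For $l\ge j$, the inequality $\sup_Jy^2\le y(0)^2+2\int_J|yy'|$ gives $\|\sup_J|\Delta_l^\theta|\|_2\le C2^{-(j+l)/2}b_l$. With $j=0$, this shows that $\sum_l\Delta_l^\theta$ converges uniformly on $[-1,1]$ a.s., which provides the version. For $l\le j$ we use instead
$$|(\Delta_l^\theta-\Delta_l)/\theta-\Delta_l^\sharp|\le\int_J|\partial_\varphi^2\Delta_l^\varphi|\,d\varphi\qquad(\theta\in J).$$
Put $\Sigma_j=\sum_{n\le4^j}F_n^\sharp$. The two bounds yield
$$\Big\|\sup_{2^{-j-1}<|\theta|\le2^{-j}}\Big|\frac{F^\theta-F}\theta-\Sigma_j\Big|\,\Big\|_2\le C\sum_l2^{-|l-j|/2}b_l .$$
The right side is square summable in $j$, so these suprema tend to $0$ a.s.

Let $T_t$ act on $B$. Then $T_tF_n^\sharp=e^{-(n-1)t}F_n^\sharp$, and orthogonality gives $\sum_j\|\Sigma_j-T_{4^{-j}}F^\sharp\|_2^2\le C\|F^\sharp\|_2^2$. By Stein's theorem \cite[Chapter III]{Stein}, $T_{4^{-j}}F^\sharp\to F^\sharp$ a.s. Hence $\Sigma_j\to F^\sharp$ a.s.
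\end{proof}

\section{Functional calculus and Lipschitz approximation.}

Because the derivative in Theorem \ref{main} is taken path by path, the ordinary chain rule applies. Let $F_1,\dots,F_m\in BV$, and let $\Phi:\R^m\to\R$ be any differentiable function. Then, almost surely,
$$\lim_{\theta\to0}\frac{\Phi(F_1^\theta,\dots,F_m^\theta)-\Phi(F_1,\dots,F_m)}{\theta}=\sum_i\partial_i\Phi(F_1,\dots,F_m)\,D^a_UF_i .$$
If the $F_i$ are in $\D^{1,1}$ and $\Phi$ is $\mathcal C^1$ and Lipschitz, the right side is $D_U\Phi(F_1,\dots,F_m)$. Applying Theorem \ref{main} once more, we find
$$\big(\Phi(F_1,\dots,F_m)\big)^\theta-\Phi(F_1^\theta,\dots,F_m^\theta)=o(\theta)\qquad\text{almost surely}.$$
This is the pathwise counterpart of \cite[Proposition 11]{BD} for the unit jump.

We end with the Lusin property. The scheme of the proof is that of \cite{ABT,Sha}. The new ingredient is \eqref{holder}, which replaces their estimate of $T_tF-F$ in terms of $\sqrt{-L}\,F$. For $h\in H$ write $\tilde h=\int_0^\cdot h(s)\,ds$.

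\begin{Pro}\label{lusin}
Let $F\in BV$. There are a null set $N$ and a measurable function $g\ge0$ with $\P(g>\lambda)\le C\,\nb F/\lambda$ for all $\lambda>0$, such that
$$|F(\omega+\tilde h)-F(\omega)|\le|h|\,\big(g(\omega)+g(\omega+\tilde h)\big)$$
whenever $h\in H$ and neither $\omega$ nor $\omega+\tilde h$ belongs to $N$.
\end{Pro}
\begin{proof}
As $\varepsilon\downarrow0$, $T_{t-\varepsilon}|V_\varepsilon|$ increases to a function $f_t$ with $f_{t+s}=T_sf_t$ and $\E f_t=\nb F$. Let $\bar F_k$ be the average of $T_tF$ over $I_k$. We claim that, for $|h|^2\le\tau_k$ and for both points outside a fixed null set,
\begin{equation}\label{lip}
|\bar F_k(\omega+\tilde h)-\bar F_k(\omega)|\le2|h|\big(\bar f_k(\omega)+\bar f_k(\omega+\tilde h)\big).
\end{equation}
Indeed, let $G$ be smooth and $t\in I_k$. By the Cameron-Martin formula and H\"older's inequality, for $0\le r\le1$,
$$T_t|DG|(\omega+r\tilde h)\le\exp\Big(\frac{r(1-r)|h|^2}{2(e^{2t}-1)}\Big)\big(T_t|DG|(\omega)\big)^{1-r}\big(T_t|DG|(\omega+\tilde h)\big)^r .$$
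The exponential factor is less than $2$. Integrating $DT_tG$ along the segment and averaging over $I_k$ gives \eqref{lip} for $G$, with $T_t|DG|$ in place of $f_t$. Along almost surely convergent subsequences, this extends to $G=T_\varepsilon F\in\D^{1,1}$, for which $T_t|DG|\le f_{t+\varepsilon}$. Letting $\varepsilon\to0$ proves the claim.

Now put
$$g=C\big(\G(F)+\sup\nolimits_k\bar f_k+|F-\E F|\big).$$
If $0<|h|^2\le1/2$, choose $k$ with $\tau_k/2<|h|^2\le\tau_k$, and combine \eqref{lip} with the bound $|F-\bar F_k|\le4\sqrt{\tau_k}\,\G(F)$ given by \eqref{holder}. If $|h|^2>1/2$, the last term of $g$ suffices. The tail bound for $g$ follows from Theorem \ref{square}, from \eqref{hopf}, and from $\E|F-\E F|\le C\,\nb F$, which is \eqref{pisier} at $\theta=\pi/2$ applied to $T_\varepsilon F$.
\end{proof}

In particular, outside a set of measure $C\,\nb F/\lambda$, the functional $F$ is $2\lambda$-Lipschitz along the Cameron-Martin space.

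\end{document}
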